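\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title[Euler characteristics of $\mathcal A_g$ in low weights]
{Euler characteristics of moduli spaces of abelian varieties in low weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\cala}{{\mathcal A}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\calx}{{\mathcal X}}
\newcommand{\IF}{{\mathbb F}}
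\newcommand{\IL}{{\mathbb L}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\modwt}[1]{\quad(\mathrm{mod}\ \mathrm{wt}\geq #1)}

\begin{document}

\begin{abstract}
Let $\cala_g$ be the moduli stack of principally polarized abelian
varieties of dimension $g$. We prove that the weight $k$ part of its
compactly supported cohomology has Euler characteristic zero whenever
$k\leq 2g-23$, and that the constant $23$ cannot be lowered. For
$k\leq 5$ we determine this Euler characteristic for every $g$. In the
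range $k\leq 2g-23$ we also give closed formulas for all symplectic
local systems and for all fiber powers of the universal abelian
variety. These results come from a formula which expresses the
compactly supported Euler characteristic as a weighted sum over $72$
integral matrices of finite order.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction and Statement of Results}

The compactly supported rational cohomology of the moduli stack
$\cala_g$ of principally polarized abelian varieties carries a weight
filtration. Hence its Euler characteristic is the sum of the integers
\[
\chi_k(\cala_g):=\sum_{i\geq 0}(-1)^i\cdot\dim\gr^W_kH^i_c(\cala_g;\IQ).
\]
By Poincar\'e duality, $\chi_k(\cala_g)$ is also the Euler
characteristic of the part of $H^*(\Sp_{2g}(\IZ);\IQ)$ of weight
$g(g+1)-k$. In particular, $\chi_0(\cala_g)$ is the top-weight Euler
characteristic. This paper is concerned with the problem of
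determining $\chi_k(\cala_g)$ as a function of $g$.

For the moduli spaces of curves the corresponding problem was solved
in weight $0$ by Chan--Faber--Galatius--Payne~\cite{CFGP} and in
weight $2$ by Payne--Willwacher~\cite{PW}, and
Borinsky~\cite{Borinsky} showed that $|\chi_0(\calm_g)|$ grows faster
than exponentially. For $\cala_g$, Brandt--Bruce--Chan--Melo--Moreland--Wolfe
\cite{BBCMMW} related weight $0$ to the cohomology of $\GL_g(\IZ)$,
computed it for $g\leq 7$, and asked for connections with $\GL_g(\IZ)$
that reach further into the weight filtration. The dimension of
$W_0H^*_c(\cala_g)$ grows at least exponentially, by
Brown--Chan--Galatius--Payne~\cite{BCGP}. Ta\"ibi~\cite{Taibi} gave an
automorphic formula for the Euler characteristic in each genus and
evaluated it for $g\leq 7$.

Our main result is that, unlike for curves, in every fixed weight all
of this cohomology eventually cancels. The Vanishing Theorem,
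Theorem~\ref{the:vanishing}, states
\begin{equation}\label{equ:intro_vanishing}
\chi_k(\cala_g)=0\qquad\text{for } k\leq 2g-23.
\end{equation}
The constant is optimal, since $\chi_{10}(\cala_{16})=-1$. In weights
at most $5$ we find the remaining values as well. By
Theorem~\ref{the:weights_at_most_five}, the odd weights contribute
zero for all $g$, and
\begin{equation}\label{equ:intro_small}
\begin{aligned}
\textstyle\sum_{g\geq0}\chi_0(\cala_g)\,t^g&=1+t^3+t^6+t^9,\\
\textstyle\sum_{g\geq0}\chi_2(\cala_g)\,t^g&=t+t^4+t^7+t^{11},\\
\textstyle\sum_{g\geq0}\chi_4(\cala_g)\,t^g&=t^2+t^5+t^8+t^{11}+t^{12}.
\end{aligned}
\end{equation}
The first line of \eqref{equ:intro_small} can also be assembled
from~\cite{BBCMMW} and the work of Horozov~\cite{Horozov}, see
Section~\ref{sec:comparison}. The substance of this paper lies in the
positive weights.

The cancellation takes place in the Grothendieck ring of mixed Hodge
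structures, or of Frobenius modules, and it is a special case of a
statement about the local system $V_\lambda$ of an arbitrary partition
$\lambda$. Writing $\IL$ for the class of $\IQ(-1)$, we prove
\begin{equation}\label{equ:intro_stable}
e_c(\cala_g;V_\lambda)\equiv
\Bigl(\sum_{\gamma\in\calc}w(\gamma)\cdot s_\lambda(\gamma)\Bigr)
\cdot\prod_{i\geq1\text{ odd}}\frac1{1-\IL^i}\modwt{2g-22}.
\end{equation}
Here $\calc$ is an explicit set of $72$ integral matrices of finite
order and of size at most $10$, the $w(\gamma)$ are explicit rational
numbers whose sum is zero, and $s_\lambda$ is the Schur function. The
range does not depend on $\lambda$.

The mechanism can be seen for $g=1$. The ordinary cohomology of
$\cala_1$ has class $1$, and a punctured neighborhood of the cusp has
class $1-\IL$. Subtracting gives $e_c(\cala_1)=\IL$. In general there
is one correction term for each boundary stratum $\cala_{g-n}$, and
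it involves an Euler characteristic of $\GL_n(\IZ)$. By Horozov's
theorem these vanish for $n>10$ with any algebraic coefficients. So
for large $g$ only strata of large genus contribute. On these strata
the low weights are governed by the stable cohomology, which then
splits off as the common factor in \eqref{equ:intro_stable}.

Section~\ref{sec:local_systems} collects the notions and theorems we
use, among them the description of the boundary due to Pink and
Burgos--Wildeshaus. In Section~\ref{sec:finite_order} we recall
Horozov's theorem and define $\calc$ and $w$.
Section~\ref{sec:low_degrees} establishes a stable range of slope two
for the cohomology of $\cala_h$ with twisted coefficients. We prove
the Boundary Formula and deduce the Vanishing Theorem in
Section~\ref{sec:main}. Small weights, fiber powers of the universal
abelian variety, and zeta functions are treated in
Section~\ref{sec:examples}. In Section~\ref{sec:comparison} we
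compare our results with earlier work.

\tableofcontents

\section{Local Systems and Euler Characteristics}
\label{sec:local_systems}

Let $H_g$ be the standard symplectic vector space of dimension $2g$
over $\IQ$, let $G_g$ be its group of symplectic similitudes, and let
$\IL$ be the similitude character. For $g=0$ we take for $G_0$ the
multiplicative group with its tautological character $\IL$. Put
$d_g=g(g+1)/2=\dim\cala_g$.

An algebraic representation of $G_g$ determines a local system on
$\cala_g$. We normalize this so that $H_g$ corresponds to the first
cohomology of the universal abelian variety and $\IL$ to $\IQ(-1)$.
Thus $H_g$ has \emph{weight} $1$ and $\IL$ has weight $2$. The
irreducible representations are the $V_\lambda\otimes\IL^j$, where
$j\in\IZ$, the partition $\lambda$ has at most $g$ parts, and
$V_\lambda\subseteq H_g^{\otimes|\lambda|}$ has highest weight
$\lambda$. A representation of odd weight has no cohomology on
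$\cala_g$, because $-1$ acts on it by $-1$. We write $M^{\Sp}$ for the
$\Sp_{2g}$-invariants of $M$ and put
$\Lambda_{-1}M=\sum_j(-1)^j\Lambda^jM$.

Our arguments apply to two cohomology theories at once. In the first,
$K$ is the rationalized Grothendieck ring of mixed Hodge structures.
In the second, we fix primes $p\neq\ell$, use $\ell$-adic cohomology,
and let $K$ be the rationalized Grothendieck ring of
finite-dimensional $\IQ_\ell$-vector spaces with a Frobenius
automorphism whose eigenvalues are Weil $p$-numbers. The $\ell$-adic
cohomology groups of $\cala_g$ over $\overline{\IQ}$ and over
$\overline{\IF}_p$ agree, since $\cala_g$ has toroidal
compactifications over $\IZ$, see
Faltings--Chai~\cite[Chapter~VI]{FC}. In both cases
$K=\bigoplus_kK_k$ is graded by weight, and the two theories give the
same numbers $\chi_k(\cala_g)$. We say that $x$ and $y$ are congruent
modulo $\mathrm{wt}\geq m$ if their components in $K_k$ agree for all
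$k<m$. This also makes sense for power series in $\IL$.

\begin{definition}[Euler characteristics of a local system]
For a representation $M$ of $G_g$ put
\[
e(\cala_g;M):=\sum_{i}(-1)^i\cdot[H^i(\cala_g;M)],\qquad
e_c(\cala_g;M):=\sum_{i}(-1)^i\cdot[H^i_c(\cala_g;M)]
\]
in $K$. We extend both linearly to rational combinations of
representations, and we omit $M$ if $M=\IQ$.
\end{definition}

We need two standard properties. If $D$ denotes the involution of $K$
given by duals, then Poincar\'e duality says
\begin{equation}\label{equ:duality}
D\,e(\cala_g;M)=\IL^{-d_g}e_c(\cala_g;M^\vee),\qquad
D\,e_c(\cala_g;M)=\IL^{-d_g}e(\cala_g;M^\vee).
\end{equation}
Since $\cala_g$ is smooth, Deligne~\cite{Deligne} and
Saito~\cite{Saito} give for $M$ of weight $m$ that
\begin{equation}\label{equ:weights}
H^i(\cala_g;M)\text{ has all its weights }\geq i+m.
\end{equation}

\begin{notation}[Maximal parabolic subgroups]\label{not:parabolic}
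Let $g=n+h$ and let $W\subseteq H_g$ be the standard isotropic
subspace of dimension $n$. The stabilizer of $W$ has the Levi factor
$\GL_n\times G_h$, where $\GL_n=\GL(W)$ and $G_h$ acts trivially on
$W$. Let $\fn=\fn_n$ be the Lie algebra of its unipotent radical. As
representations of the Levi factor,
\begin{equation}\label{equ:levi}
H_g=W\oplus H_h\oplus(\IL\otimes W^\vee),\qquad
\fn^\vee=(H_h\otimes W^\vee)\oplus(\IL\otimes\Sym^2W^\vee).
\end{equation}
For representations of $\GL_n\times G_h$, the word weight and the
symbol $(-)^{\Sp}$ always refer to the factor $G_h$. By
\eqref{equ:levi}, all constituents of
$V_\lambda\otimes\Lambda^j\fn^\vee$ have weight $\geq0$.

Every representation of $\GL_n\times G_h$ has the form
$M=\bigoplus_jM'_j\otimes M''_j$, with $M_j'$ a representation of
$\GL_n$ and $M_j''$ a representation of $G_h$. For
$\gamma\in\GL_n(\IZ)$ we put
$\tr(\gamma\,|\,M):=\sum_j\tr(\gamma\,|\,M'_j)\cdot M''_j$.
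\end{notation}

\begin{theorem}[Cohomology along the boundary, Pink~\cite{Pink} and
Burgos--Wildeshaus~\cite{BW}]\label{the:pink}
For every representation $V$ of $G_g$ we have
\[
e(\cala_g;V)=\sum_{n=0}^g\ \sum_{a,b\geq0}(-1)^{a+b}\cdot
e_c\Bigl(\cala_{g-n};H^a\bigl(\GL_n(\IZ);H^b(\fn_n;V)\bigr)\Bigr).
\]
\end{theorem}

The cited papers work at neat level, so we indicate the passage to
level one. Let $j$ be the inclusion of the moduli space with level
$N\geq3$ into its Satake compactification. They show that on a
boundary stratum of genus $g-n$ the sheaf $R^kj_*V$ is canonically the
local system of
$\bigoplus_{a+b=k}H^a(\Gamma_n(N);H^b(\fn_n;V))$, where
$\Gamma_n(N)\subseteq\GL_n(\IZ)$ is the principal congruence subgroup.
The group $G_g(\IZ/N)$ permutes the strata of genus $g-n$
transitively. The stabilizer of one stratum is generated by
$G_{g-n}(\IZ/N)$, the image of $\GL_n(\IZ)$, and the unipotent
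radical, which acts trivially on these sheaves. Summing compactly
supported Euler characteristics over the strata and taking invariants
gives Theorem~\ref{the:pink}. See Petersen~\cite{Petersen} for the
case $g=2$.

The next lemma is read off from Kostant's theorem. We write $S_\lambda$
for the Schur functor, so that $S_\lambda W=0$ if $\lambda$ has more
than $n$ parts.

\begin{lemma}[The symplectically invariant part]\label{lem:kostant}
Let $g=n+h$ and let $\lambda$ have at most $g$ parts.
\begin{enumerate}
\item\label{lem:kostant:general}
The virtual representation
$(V_\lambda\otimes\Lambda_{-1}\fn^\vee)^{\Sp}$ is the sum of
$S_\lambda W$ and terms of weight $\geq2h+2$.
\item\label{lem:kostant:trivial}
The virtual representation $(\Lambda_{-1}\fn^\vee)^{\Sp}$ is the sum
of $1-\IL^{h+1}\otimes\Sym^{2h+2}W^\vee$ and terms of weight
$\geq2h+4$.
\item\label{lem:kostant:rank_one}
If $n=1$, then $H^b(\fn;V_\lambda)^{\Sp}=0$ unless $b=0$ or $b=2g-1$.
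\end{enumerate}
\end{lemma}
\begin{proof}
Write the eigenvalues of the diagonal torus on $H_g$ as
$zy_1^{\pm1},\dots,zy_g^{\pm1}$, where $zy_1,\dots,zy_n$ occur on $W$
and $\IL=z^2$. Let $\rho=(g,\dots,1)$ and
$\lambda+\rho=(l_1>\dots>l_g)$. By Kostant~\cite{Kostant},
$H^*(\fn;V_\lambda)$ has one irreducible constituent for each signed
permutation $u$ such that the first $n$ entries of $u(\lambda+\rho)$
are decreasing and the last $h$ entries are decreasing and positive.
Its degree is the length of $u$, and its highest weight is
$z^{|\lambda|}y^\nu$ with $\nu=u(\lambda+\rho)-\rho$. On the scalars
of $G_h$ we have $y_1=\dots=y_n=z^{-1}$ and $y_{n+1}=\dots=y_g=1$, so
this constituent has weight $|\lambda|-\nu_1-\dots-\nu_n$.

The group $\Sp_{2h}$ acts trivially on it if and only if the last $h$
entries of $u(\lambda+\rho)$ are $h,\dots,1$. This forces $\lambda$
to have at most $n$ parts. In that case $u$ is determined by the set
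$J\subseteq\{1,\dots,n\}$ of those $i$ for which $l_i$ changes sign,
and the weight is $2\sum_{i\in J}l_i$. The empty set gives
$S_\lambda W$ in degree $0$. Since $l_i\geq h+1$ for $i\leq n$, and
since the alternating sum of the $H^b(\fn;V_\lambda)$ is
$V_\lambda\otimes\Lambda_{-1}\fn^\vee$, assertion
\eqref{lem:kostant:general} follows.

If $\lambda=0$, the only non-empty $J$ of weight less than $2h+4$ is
$\{n\}$. Then $u$ is the reflection that changes the sign of the
$n$-th entry. It has odd length, and
$y^\nu=y_n^{-2h-2}$ is the highest weight of
$\IL^{h+1}\otimes\Sym^{2h+2}W^\vee$. This proves
\eqref{lem:kostant:trivial}. If $n=1$, then $u$ is the identity or the
sign change of the first entry, which has length $2g-1$. This proves
\eqref{lem:kostant:rank_one}.
\end{proof}

\section{Elements of Finite Order in General Linear Groups}
\label{sec:finite_order}

Let $\Phi_d$ denote the $d$-th cyclotomic polynomial.

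\begin{definition}[The set $\calc$ and its coefficients]
\label{def:calc}
For $m_1,m_2\in\{0,1,2\}$ and $m_3,m_4,m_6\in\{0,1\}$, form the block
diagonal matrix $\gamma$ with $m_d$ copies of the companion matrix of
$\Phi_d$. Its size is
\[
n=n(\gamma)=m_1+m_2+2(m_3+m_4+m_6)\leq10.
\]
Let $\calc$ be the set of these $72$ matrices, including the empty
one. With $u_0=1$, $u_1=\frac12$, and $u_2=-\frac1{24}$, put
\begin{align*}
r(\gamma)&:=\frac{u_{m_1}u_{m_2}}{6^{m_3}\,4^{m_4}\,6^{m_6}}\cdot
2^{m_1m_2+(m_1+m_2)m_4+2m_3m_6}\cdot3^{m_1m_3+m_2m_6},\\
w(\gamma)&:=(-1)^{n(n+1)/2}\cdot\det(\gamma)^{n+1}\cdot r(\gamma).
\end{align*}
\end{definition}

We include the short proof of the following theorem, since our
results depend on the exact values of the constants.

\begin{theorem}[Euler characteristics of $\GL_n(\IZ)$,
Horozov~\cite{Horozov}]\label{the:horozov}
For every algebraic representation $M$ of $\GL_n$ over $\IQ$ we have
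\[
\sum_{a\geq0}(-1)^a\cdot\dim H^a(\GL_n(\IZ);M)=
\sum_{\gamma\in\calc,\ n(\gamma)=n}r(\gamma)\cdot\tr(\gamma\,|\,M).
\]
In particular, the left side is zero for $n>10$.
\end{theorem}
\begin{proof}
By Brown's formula~\cite{Brown}, the left side is
$\sum\chi(Z(\gamma))\cdot\tr(\gamma\,|\,M)$. Here $\gamma$ runs
through the conjugacy classes of finite order, and $\chi(Z(\gamma))$
is the rational Euler characteristic of the centralizer. The trace
depends only on the characteristic polynomial $f$ of $\gamma$. Let
$\calg_f$ be the groupoid of $\IZ[x]$-modules which are lattices on
which $x$ has finite order and characteristic polynomial $f$. We have
to compute $\chi(\calg_f):=\sum_E\chi(\aut(E))$, where the sum is over
isomorphism classes.

Suppose $f=f'f''$ with $f'$ and $f''$ coprime. Every $E$ in $\calg_f$
is canonically an extension of some $E''$ in $\calg_{f''}$ by
$E'=\ker f'(x)$ in $\calg_{f'}$, and every such extension lies in
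$\calg_f$. The endomorphism $\varphi\mapsto x\varphi-\varphi x$ of
$\Hom_\IZ(E'',E')$ is injective, and its cokernel
$\Ext^1_{\IZ[x]}(E'',E')$ has order $|\Res(f',f'')|$. So the part of
$\calg_f$ over $(E',E'')$ is the transport groupoid of
$\aut(E')\times\aut(E'')$ acting on a set of this cardinality. Since
passing to a subgroup of finite index multiplies $\chi$ by the index,
\[
\chi(\calg_f)=|\Res(f',f'')|\cdot\chi(\calg_{f'})\cdot\chi(\calg_{f''}).
\]

If $f=\Phi_d^m$ with $m\geq1$, the objects are projective
$\IZ[\zeta_d]$-modules of rank $m$, and their automorphism groups are
commensurable with $\IZ[\zeta_d]^\times\times\SL_m(\IZ[\zeta_d])$. By
Dirichlet's unit theorem and Harder's Gauss--Bonnet
formula~\cite{Harder}, their Euler characteristic is zero unless
$d\in\{1,2\}$ and $m\leq2$, or $d\in\{3,4,6\}$ and $m=1$. In these
cases the module is free. We get $\chi(\GL_m(\IZ))=u_m$ for $d=1,2$,
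and $\frac16,\frac14,\frac16$ for $d=3,4,6$. Finally, among these $d$
the number $|\Res(\Phi_d,\Phi_{d'})|$ is $2$ for the pairs $\{1,2\}$,
$\{1,4\}$, $\{2,4\}$, is $3$ for $\{1,3\}$, $\{2,6\}$, is $4$ for
$\{3,6\}$, and is $1$ otherwise. The product of all these factors is
$r(\gamma)$.
\end{proof}

Adding a block of size two changes the sign $(-1)^{n(n+1)/2}$ and
preserves $\det(\gamma)^{n+1}$. Hence Definition~\ref{def:calc} is
equivalent to the identity
\begin{multline}\label{equ:generating}
\sum_{\gamma\in\calc}w(\gamma)\prod_dx_d^{m_d}\\
=\sum_{a,b=0}^2v_{ab}\,x_1^ax_2^b
\Bigl(1-\frac{2^{a+b}x_4}4\Bigr)
\Bigl(1-\frac{3^ax_3}6-\frac{3^bx_6}6+\frac{3^{a+b}x_3x_6}9\Bigr),
\end{multline}
where $v_{ab}=v_{ba}$ and
\[
v_{00}=1,\quad v_{10}=-\tfrac12,\quad v_{20}=\tfrac1{24},\quad
v_{11}=\tfrac12,\quad v_{21}=-\tfrac1{12},\quad v_{22}=\tfrac1{36}.
\]
The unique matrix of size $10$ in $\calc$ has $w(\gamma)=-1$.

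For a partition $\lambda$, let $s_\lambda(\gamma)$ be the trace of
$\gamma$ on $S_\lambda(\IQ^{n(\gamma)})$, and put
\[
C_\lambda(t):=\sum_{\gamma\in\calc}w(\gamma)\cdot s_\lambda(\gamma)
\cdot t^{n(\gamma)}.
\]
A rational matrix of finite order has the same eigenvalues as its
inverse. So $\gamma\in\calc$ has the same trace on an algebraic
representation and on its dual. We use this without further mention.

\begin{lemma}[Four polynomials]\label{lem:polynomials}
We have
\begin{align*}
C_0(t)&=(1-t)(1+t^3+t^6+t^9),\\
C_{(2)}(t)&=-t+t^2-t^4+t^5-t^7+t^8,\\
C_{(4)}(t)&=-t+t^2-t^4+t^5-t^7+t^9-t^{10},\\
C_{(3,1)}(t)&=-t^9+t^{10}.
\end{align*}
In particular, $\sum_{\gamma\in\calc}w(\gamma)=C_0(1)=0$.
\end{lemma}
\begin{proof}
The traces are determined by
$\sum_js_{(j)}(\gamma)x^j=\det(1-x\gamma)^{-1}$ and
$s_{(3,1)}=s_{(3)}s_{(1)}-s_{(4)}$. We group the terms according to
$(m_1,m_2)=(a,b)$ as in \eqref{equ:generating}. Replacing $\gamma$ by
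$-\gamma$ shows that $(a,b)$ and $(b,a)$ contribute equally when
$|\lambda|$ is even. The total contribution of the unordered pair
$\{a,b\}$ is $F\cdot(c_0+c_1t^2+c_2t^4+c_3t^6)$, with $F$ and
$c_0,c_1,c_2,c_3$ as in the following tables.
{\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{c|c|rrrr|rrrr}
a,b&F&\multicolumn{4}{c|}{\lambda=0}&\multicolumn{4}{c}{\lambda=(2)}\\
\hline
0,0&1&1&-\frac7{12}&\frac7{36}&-\frac1{36}&0&\frac14&-\frac7{36}&\frac1{18}\\
1,0&-t&1&-\frac76&\frac23&-\frac16&1&-\frac13&-\frac16&\frac16\\
2,0&t^2/12&1&-\frac83&\frac83&-1&3&-\frac{13}3&\frac83&-1\\
1,1&t^2/2&1&-2&2&-1&1&-1&0&1\\
2,1&-t^3/6&1&-4&7&-6&2&-5&5&0\\
2,2&t^4/36&1&-7&21&-36&2&-10&21&0
\end{array}
\]
\[
\begin{array}{c|c|rrrr|rrrr}
a,b&F&\multicolumn{4}{c|}{\lambda=(4)}&\multicolumn{4}{c}{\lambda=(3,1)}\\
\hline
0,0&1&0&\frac1{12}&0&-\frac1{18}&0&\frac14&-\frac16&\frac1{18}\\
1,0&-t&1&-\frac12&\frac16&-\frac16&0&\frac16&-\frac13&\frac13\\
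2,0&t^2/12&5&-7&\frac{16}3&-1&3&-3&\frac53&1\\
1,1&t^2/2&1&-1&0&-1&-1&1&-1&1\\
2,1&-t^3/6&3&-7&7&-6&-1&2&-2&6\\
2,2&t^4/36&3&-14&21&-36&-3&11&-21&36
\end{array}
\]}%
Adding the six rows gives the four formulas.
\end{proof}

\section{Cohomology in Low Degrees}\label{sec:low_degrees}

Borel~\cite{Borel} computed the cohomology of arithmetic subgroups of
$\Sp_{2h}(\IQ)$ with algebraic coefficients in low degrees. His
theorem holds in degrees at most $h-1$, see
Tshishiku~\cite{Tshishiku}. For the full group $\Sp_{2h}(\IZ)$ we need
a range which is about twice as long. For intersection cohomology with
constant coefficients this longer range is due to
Ta\"ibi~\cite[Appendix]{HT}. We derive the statement we need from
standard results.

\begin{lemma}[Modular forms with last weight one]\label{lem:forms}
Let $h\geq3$. Every holomorphic Siegel modular form for
$\Sp_{2h}(\IZ)$ with values in an irreducible representation $\tau$ of
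$\GL_h$ of highest weight $(k_1,\dots,k_{h-1},1)$ is zero.
\end{lemma}
\begin{proof}
Let $a(S)$ be the Fourier coefficients, indexed by positive
semidefinite matrices $S$. A form whose last weight is less than $h/2$
is singular, that is, $a(S)=0$ for all positive definite $S$, see
Freitag~\cite{Freitag}. We also have $a(uSu^t)=\tau(u)a(S)$ for
$u\in\GL_h(\IZ)$, so it remains to treat
$S=\left(\begin{smallmatrix}S'&0\\0&0\end{smallmatrix}\right)$ with
$S'$ of size $h-1$. Then $a(S)$ is fixed by all integral matrices
$\left(\begin{smallmatrix}1&*\\0&\pm1\end{smallmatrix}\right)$. By
Zariski density it is fixed by the unipotent group
$\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$. The fixed
space of this group is the irreducible representation of
$\GL_{h-1}\times\GL_1$ of highest weight $(k_1,\dots,k_{h-1};1)$, on
which $\operatorname{diag}(1,\dots,1,-1)$ acts by $-1$. Hence
$a(S)=0$.
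\end{proof}

Put
\[
T:=\prod_{i\geq1}(1+\IL^i)=\prod_{i\geq1\text{ odd}}\frac1{1-\IL^i}
=1+\IL+\IL^2+2\IL^3+2\IL^4+3\IL^5+\cdots.
\]

\begin{theorem}[The stable range at level one]\label{the:stable_range}
Let $h\geq2$ and $i\leq2h-3$. Then $H^i(\cala_h;V_\mu)=0$ for
$\mu\neq0$, and the class of $H^i(\cala_h;\IQ)$ in $K$ is the
component of weight $i$ of $T$.
\end{theorem}
\begin{proof}
Let $\Gamma\subseteq\Sp_{2h}(\IZ)$ be a principal congruence subgroup
of level at least $3$, let $X$ be the quotient of the Siegel half
space by $\Gamma$, and let $X^*$ be its Satake compactification.

\emph{Step 1: intersection cohomology.} By Looijenga~\cite{Looijenga},
Saper--Stern~\cite{SS}, and Borel--Casselman~\cite{BC}, we have with
complex coefficients
\[
IH^*(X^*;V_\mu)\cong\bigoplus_\pi
H^*(\mathfrak{sp}_{2h},U(h);\pi\otimes V_\mu)^{\oplus m(\pi,\Gamma)},
\]
where $m(\pi,\Gamma)$ is the multiplicity of $\pi$ in the discrete
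part of $L^2(\Gamma\backslash\Sp_{2h}(\IR))$. Taking invariants under
$\Sp_{2h}(\IZ)/\Gamma$ replaces $m(\pi,\Gamma)$ by
$m(\pi,\Sp_{2h}(\IZ))$.

By Vogan--Zuckerman~\cite{VZ}, each contributing $\pi$ is attached to
a $\theta$-stable parabolic subalgebra. Its Levi subgroup has the form
$\prod_jU(p_j,q_j)\times\Sp_{2(h-k)}(\IR)$ with $\sum_j(p_j+q_j)=k$,
and the cohomology of $\pi$ vanishes below the degree
\[
R=d_h-d_{h-k}-\sum_jp_jq_j\ \geq\ kh-\tfrac12k(k-1)-\lfloor k^2/4\rfloor.
\]
If $2\leq k\leq h$, then $(k-2)h\geq(k-2)k$ gives
\[
R-(2h-2)\geq\tfrac12k(k-3)+2-\lfloor k^2/4\rfloor.
\]
The right side is zero for $k=2,3$, and at least $(k-2)(k-4)/4$ for
$k\geq4$. So $R\geq2h-2$.

If $k=1$, then $R=h$ and $\mu=(m,0,\dots,0)$. Moreover, $\pi$ or its
complex conjugate is the holomorphic module with lowest $U(h)$-type
$(m+h+1,1,\dots,1)$. An occurrence of $\pi$ at level one gives a
non-zero Siegel modular form of this weight. For $h\geq3$ this is
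excluded by Lemma~\ref{lem:forms}, and for $h=2$ we have $R=2h-2$.

If $k=0$, then $\pi$ is trivial and $\mu=0$. The contribution is the
cohomology of the Lagrangian Grassmannian. It is generated by the
Chern classes of the Hodge bundle and has Poincar\'e polynomial
$\prod_{j=1}^h(1+x^{2j})$.

So at level one, intersection cohomology has the asserted form in
degrees at most $2h-3$. We also see that, at every level and for
every $h\geq1$, the group $IH^i(X^*;V_\mu)$ is zero for $\mu\neq0$ and
$i\leq h-1$.

\emph{Step 2: ordinary cohomology.} The boundary strata of $X^*$ have
complex codimensions $h<2h-1<\cdots$. In Deligne's construction of the
intersection complex, the truncation along a stratum of codimension
$c$ does not change hypercohomology in degrees at most $c-1$. Hence
$IH^i(X^*;V_\mu)=H^i(X;V_\mu)$ for $i\leq h-1$. With Step~1 this
recovers Borel's vanishing
\begin{equation}\label{equ:borel}
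H^i(X;V_\mu)=0\qquad\text{for }\mu\neq0,\ i\leq h-1,\ h\geq1.
\end{equation}
Now let $Y$ be the union of the strata of genus $h-1$ and let
$j\colon X\to X\cup Y$ be the inclusion. For the same reason,
\[
IH^i(X^*;V_\mu)=H^i(X\cup Y;\tau_{\leq h-1}Rj_*V_\mu)
\qquad\text{for }i\leq2h-2.
\]
The cohomology sheaves of $\tau_{\geq h}Rj_*V_\mu$ are the local
systems $H^b(\fn_1;V_\mu)$ on $Y$ for $b\geq h$. For
$h\leq b\leq2h-2$ they have no constant constituent, by
Lemma~\ref{lem:kostant}~\eqref{lem:kostant:rank_one}. By
\eqref{equ:borel} in genus $h-1$, they then have no cohomology in
degrees at most $h-2$. So the hypercohomology of
$\tau_{\geq h}Rj_*V_\mu$ vanishes in degrees at most $2h-2$, and
$IH^i(X^*;V_\mu)\to H^i(X;V_\mu)$ is bijective in these degrees. We
take invariants and apply Step~1. A polynomial of degree $2j$ in the
Chern classes spans a copy of $\IL^j$, which gives the class in $K$.
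\end{proof}

\begin{corollary}\label{cor:stable}
Let $h\geq2$, and let $M$ be a rational combination of representations
of $G_h$ of weights $\geq m$. Then
\[
e(\cala_h;M)\equiv M^{\Sp}\cdot T\modwt{2h-2+m}.
\]
\end{corollary}
\begin{proof}
We may assume $M=V_\mu\otimes\IL^j$. By \eqref{equ:weights}, only the
groups $H^i$ with $i\leq2h-3$ matter, and these are given by
Theorem~\ref{the:stable_range}.
\end{proof}

\section{The Boundary Formula and the Vanishing Theorem}
\label{sec:main}

Theorem~\ref{the:pink} expresses ordinary cohomology by the compactly
supported cohomology of the strata. We need the dual statement,
because it is ordinary cohomology whose low weights are confined to
low degrees.

\begin{theorem}[Boundary Formula]\label{the:boundary}
For every representation $V$ of $G_g$ we have
\[
e_c(\cala_g;V)=\sum_{\gamma\in\calc,\ n(\gamma)\leq g}w(\gamma)\cdot
e\Bigl(\cala_{g-n(\gamma)};\,
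\tr\bigl(\gamma\,\big|\,V\otimes\Lambda_{-1}\fn_{n(\gamma)}^\vee\bigr)\Bigr).
\]
\end{theorem}
\begin{proof}
We abbreviate $n=n(\gamma)$ and $h=g-n$. Apply Theorem~\ref{the:pink}
to $V^\vee$. The alternating sum of the $H^b(\fn;V^\vee)$ is
$V^\vee\otimes\Lambda_{-1}\fn^\vee$, so Theorem~\ref{the:horozov}
yields
\[
e(\cala_g;V^\vee)=\sum_{n(\gamma)\leq g}r(\gamma)\cdot
e_c\bigl(\cala_h;\tr(\gamma\,|\,V^\vee\otimes\Lambda_{-1}\fn^\vee)\bigr).
\]
An application of $D$ and \eqref{equ:duality} gives
\[
e_c(\cala_g;V)=\sum_{n(\gamma)\leq g}r(\gamma)\cdot\IL^{d_g-d_h}\cdot
e\bigl(\cala_h;\tr(\gamma\,|\,V\otimes\Lambda_{-1}\fn)\bigr).
\]
We have
$\Lambda_{-1}\fn=(-1)^{\dim\fn}\det(\fn)\otimes\Lambda_{-1}\fn^\vee$.
From \eqref{equ:levi} we obtain $\dim\fn=2hn+n(n+1)/2$ and
\[
\det(\fn)=\IL^{-hn-n(n+1)/2}\otimes\det(W)^{2h+n+1}.
\]
Since $d_g-d_h=hn+n(n+1)/2$ and $\det(\gamma)=\pm1$, the powers of
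$\IL$ cancel and $r(\gamma)$ is replaced by $w(\gamma)$.
\end{proof}

\begin{theorem}[Vanishing Theorem]\label{the:vanishing}
Let $g\geq0$ and let $\lambda$ be a partition with at most $g$ parts.
Then:
\begin{enumerate}
\item\label{the:vanishing:zero}
The element $e_c(\cala_g;V_\lambda)$ has no component of negative
weight, and its component of weight $0$ is
$\sum_{n(\gamma)\leq g}w(\gamma)\cdot s_\lambda(\gamma)$;
\item\label{the:vanishing:stable}
We have
\[
e_c(\cala_g;V_\lambda)\equiv C_\lambda(1)\cdot T\modwt{2g-22};
\]
\item\label{the:vanishing:vanishing}
If $\lambda=0$, or if $\lambda$ has more than ten parts, then all
components of $e_c(\cala_g;V_\lambda)$ of weight at most $2g-23$
vanish. In particular, $\chi_k(\cala_g)=0$ for $k\leq2g-23$;
\item\label{the:vanishing:sharp}
If $g\geq12$, then $e_c(\cala_g)$ and $T-e(\cala_{g-10})$ have the
same component of weight $2g-22$. For $g=16$ this component is
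$-\IL^5$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\gamma\in\calc$ with $n(\gamma)\leq g$ put $h=g-n(\gamma)$ and
$M_\gamma=\tr(\gamma\,|\,V_\lambda\otimes\Lambda_{-1}\fn^\vee)$. All
constituents of $M_\gamma$ have weight $\geq0$. By \eqref{equ:levi},
those of weight $0$ are trivial representations of $G_h$.
Lemma~\ref{lem:kostant}~\eqref{lem:kostant:general} says
\begin{equation}\label{equ:invariants}
M_\gamma^{\Sp}\equiv s_\lambda(\gamma)\modwt{2h+2}.
\end{equation}

\noindent\eqref{the:vanishing:zero} By \eqref{equ:weights}, the
element $e(\cala_h;M_\gamma)$ has no negative weights, and only
$H^0(\cala_h;M_\gamma)=M_\gamma^{\Sp}$ contributes in weight $0$. Now
use \eqref{equ:invariants} and Theorem~\ref{the:boundary}.

\noindent\eqref{the:vanishing:stable} For $g\leq11$ the assertion only
concerns negative weights. Let $g\geq12$. Then every $\gamma\in\calc$
occurs in the Boundary Formula, and $h\geq g-10\geq2$.
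Corollary~\ref{cor:stable} and \eqref{equ:invariants} give
\begin{equation}\label{equ:one_term}
e(\cala_h;M_\gamma)\equiv s_\lambda(\gamma)\cdot T\modwt{2h-2}.
\end{equation}
Since $2h-2\geq2g-22$, we may multiply by $w(\gamma)$ and sum over
$\calc$.

\noindent\eqref{the:vanishing:vanishing} We have $C_0(1)=0$ by
Lemma~\ref{lem:polynomials}. If $\lambda$ has more than ten parts,
then $s_\lambda(\gamma)=0$ for all $\gamma\in\calc$.

\noindent\eqref{the:vanishing:sharp} Let $\lambda=0$. If
$n(\gamma)\leq9$, then \eqref{equ:one_term} covers the weight $2g-22$.
For the matrix of size $10$ we have $h=g-10$ and $w(\gamma)=-1$. Write
$M_\gamma=1+M'$, where $M'$ has weights $\geq1$. By
Corollary~\ref{cor:stable} with $m=1$ and \eqref{equ:invariants}, the
element $e(\cala_h;M')$ has no component of weight at most
$2h-2=2g-22$. Hence in this weight $e_c(\cala_g)$ agrees with
\[
\Bigl(\sum_{n(\gamma)\leq9}w(\gamma)\Bigr)\cdot T-e(\cala_{g-10})
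=T-e(\cala_{g-10}).
\]
By Ta\"ibi~\cite[Theorem~1]{Taibi}, the number of points of $\cala_6$
over $\IF_q$ is a polynomial in $q$, in which $q^{16}$ has coefficient
$4$. So $e_c(\cala_6)$ is the same polynomial in $\IL$ (in the Hodge
setting this uses Katz's theorem~\cite[Appendix]{HRV}). Since
$d_6=21$, the coefficient of $\IL^5$ in $e(\cala_6)$ is $4$. In $T$ it
is $3$.
\end{proof}

\section{Examples of the Boundary Formula}\label{sec:examples}

For fixed $k$, the Vanishing Theorem leaves finitely many genera. When
$k\leq5$, the Boundary Formula reduces them to known results on
$\cala_1$, $\cala_2$, and $\cala_3$.

\begin{theorem}[Weights at most five]\label{the:weights_at_most_five}
Modulo $\mathrm{wt}\geq6$ we have
\begin{multline*}
\sum_{g\geq0}e_c(\cala_g)\,t^g\equiv(1+t^3+t^6+t^9)
+(t+t^4+t^7+t^{11})\cdot\IL\\
+(t^2+t^5+t^8+t^{11}+t^{12})\cdot\IL^2.
\end{multline*}
\end{theorem}
\begin{proof}
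All congruences in this proof are modulo $\mathrm{wt}\geq6$. We claim
that $e(\cala_h;V_\mu)\equiv0$ for all $h\geq1$ and $\mu\neq0$. By
parity and \eqref{equ:weights}, we only need to consider $|\mu|=2$ in
degrees at most $3$ and $|\mu|=4$ in degrees at most $1$.
Theorem~\ref{the:stable_range} covers $h\geq3$, and also $h=2$ with
$|\mu|=4$. For $h=1$, the Eichler--Shimura isomorphism gives
$e(\cala_1;V_{(2)})=-\IL^3$ and $e(\cala_1;V_{(4)})=-\IL^5$. For $h=2$
we have $e_c(\cala_2;V_{(2)})=-\IL$ and $e_c(\cala_2;V_{(1,1)})=-1$,
see Petersen~\cite{Petersen}. By \eqref{equ:duality} the ordinary
Euler characteristics are $-\IL^4$ and $-\IL^5$. This proves the
claim.

For constant coefficients we have $e(\cala_0)=e(\cala_1)=1$,
$e(\cala_2)=1+\IL$, and $e(\cala_h)\equiv1+\IL+\IL^2$ for $h\geq3$.
See Hain~\cite{Hain} for $h=2,3$ and Theorem~\ref{the:stable_range}
for $h\geq4$.

By \eqref{equ:levi}, every $G_h$-constituent of $\Lambda^b\fn^\vee$ is
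of the form $V_\mu\otimes\IL^j$ with $j\geq0$. So the Boundary Formula
becomes
\[
e_c(\cala_g)\equiv\sum_{n(\gamma)\leq g}w(\gamma)\cdot e(\cala_h)\cdot
\tr\bigl(\gamma\,|\,(\Lambda_{-1}\fn^\vee)^{\Sp}\bigr),
\qquad h=g-n(\gamma).
\]
By Lemma~\ref{lem:kostant}~\eqref{lem:kostant:trivial}, the trace is
congruent to $1$ for $h\geq2$ and to $1-s_{(4)}(\gamma)\IL^2$ for
$h=1$. For $h=0$ we have $\fn^\vee=\IL\otimes\Sym^2W^\vee$. Since
$\Lambda^2\Sym^2=S_{(3,1)}$, the trace is then congruent to
$1-s_{(2)}(\gamma)\IL+s_{(3,1)}(\gamma)\IL^2$. We multiply by
$t^g=t^{n(\gamma)}t^h$ and sum over $\gamma$ and $h$. The result is
\[
\frac{C_0(t)}{1-t}
+\Bigl(\frac{t^2C_0(t)}{1-t}-C_{(2)}(t)\Bigr)\IL
+\Bigl(\frac{t^3C_0(t)}{1-t}-t\,C_{(4)}(t)+C_{(3,1)}(t)\Bigr)\IL^2,
\]
and Lemma~\ref{lem:polynomials} finishes the proof.
\end{proof}

Let $\calx_g^s$ be the $s$-fold fiber power of the universal abelian
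variety over $\cala_g$. For a permutation $\sigma$ of the factors, let
$e_c(\calx_g^s,\sigma)\in K$ be the trace of $\sigma$ on the
alternating sum of the compactly supported cohomology groups. We
regard $\sigma$ as a permutation matrix acting on $U=\IQ^s$.

\begin{theorem}[Fiber powers of the universal abelian variety]
\label{the:fiber_powers}
For all $g$, $s$, and $\sigma$ we have
\[
e_c(\calx_g^s,\sigma)\equiv
\frac{\sum_{\gamma\in\calc}w(\gamma)\cdot\det(1-\gamma\otimes\sigma)}
{\det(1-\IL\cdot\Sym^2\sigma)}\cdot T\modwt{2g-22}.
\]
\end{theorem}
\begin{proof}
Neither side has negative weights, so we may assume $g\geq12$. By the
Leray spectral sequence,
$e_c(\calx^s_g)=e_c(\cala_g;\Lambda_{-1}(H_g\otimes U))$, compatibly
with permutations. Put $E=U\oplus W^\vee$. Since $\Lambda_{-1}$ turns
sums into products, \eqref{equ:levi} gives
\[
\Lambda_{-1}(H_g\otimes U)\cdot\Lambda_{-1}\fn^\vee=
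\frac{\Lambda_{-1}(W\otimes U)}{\Lambda_{-1}(\IL\otimes\Sym^2U)}\cdot
\Lambda_{-1}\bigl((H_h\otimes E)\oplus(\IL\otimes\Sym^2E)\bigr),
\]
where the denominator is inverted as a power series in $\IL$. The
last factor is $\Lambda_{-1}\fn^\vee$ for the parabolic subgroup of
$G_{g+s}$ with Levi factor $\GL(E^\vee)\times G_h$. By
Lemma~\ref{lem:kostant}~\eqref{lem:kostant:general}, its
$\Sp_{2h}$-invariant part is $1$ up to terms of weight $\geq2h+2$. The
assertion now follows from Theorem~\ref{the:boundary} and
Corollary~\ref{cor:stable}, since $2h-2\geq2g-22$ in every term.
\end{proof}

\begin{example}[The identity permutation]
Let $s\geq1$ and $\sigma=1$. The numerator
$c_s=\sum_\gamma w(\gamma)\det(1-\gamma)^s$ is the value of
\eqref{equ:generating} at $x_d=\Phi_d(1)^s$, namely
\[
c_s=\frac{(2^s-4)(3^s-15)}{72}+\frac{2^s(2^s-2)(3^s+3)}{24}
-\frac{4^s(2^s-1)(5\cdot3^s-3)}{144}.
\]
Hence $e_c(\calx_g^s)$ agrees with
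$c_s\cdot(1-\IL)^{-s(s+1)/2}\cdot T$ in all weights $k\leq2g-23$. We
have $c_1=0$, $c_2=-10$, and $c_3=-350$. So the low weights cancel for
the universal abelian variety, but not for its fiber square.
\end{example}

\begin{example}[Zeta functions]
By the Grothendieck--Lefschetz trace formula, the zeta function of
$\cala_g$ over $\IF_q$ is determined by the $\ell$-adic class
$e_c(\cala_g)$. So
Theorem~\ref{the:vanishing}~\eqref{the:vanishing:vanishing} implies
that all its reciprocal zeros and poles have absolute value at least
$q^{g-11}$. For $g=16$ the bound is attained.
\end{example}

\section{Comparison with Results of Ta\"ibi and
Brown--Chan--Galatius--Payne}\label{sec:comparison}

Ta\"ibi~\cite{Taibi} expresses $e_c(\cala_g;V_\lambda)$, together with
its Hecke action, in terms of automorphic representations of level
one. This is a finer invariant than ours, and it is evaluated one
genus at a time. The Boundary Formula forgets the Hecke action, and
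this is what makes the strata with $n>10$ disappear. The terms of
weight at most $5$ in Ta\"ibi's point counts
\cite[Theorem~1]{Taibi} are as follows.
\[
\begin{array}{c|ccccccc}
g&1&2&3&4&5&6&7\\ \hline
\text{terms of weight}\leq5&q&q^2&1&q&q^2&1&q
\end{array}
\]
They agree with Theorem~\ref{the:weights_at_most_five}, whose proof
does not use~\cite{Taibi}. That theorem also shows that the period
three in this table persists up to $g=9$ and fails at $g=10$.
Canning--Petersen--Ta\"ibi~\cite{CPT} restrict the Galois
representations which can occur in low degrees on compactifications of
$\cala_g$ and $\calx_g^s$. The term $n=1$ of Theorem~\ref{the:pink}
was studied in detail by van der Geer~\cite{vdG}.

In weight zero and for constant coefficients, the Boundary Formula
reduces to the stratification of the tropical moduli space by the
quotients of the cones of positive definite forms by $\GL_n(\IZ)$,
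see~\cite{BBCMMW}. Brown--Chan--Galatius--Payne~\cite{BCGP} already
confront this description with Horozov's computations, and the formula
for $\chi_0(\cala_g)$ follows from these two ingredients.
Pal--Payne~\cite{PP} let the Hopf algebra of~\cite{BCGP} act on all of
$\bigoplus_gH^*_c(\cala_g)$ and obtain lower bounds for the graded
pieces of the weight filtration. Our results are complementary to
such bounds. They give no information on the dimension of an
individual cohomology group, but they show that for $k\leq2g-23$ the
even and the odd part of $\gr^W_kH^*_c(\cala_g)$ have exactly the same
class in $K$. For $k\geq6$ we have not evaluated $\chi_k(\cala_g)$ in
the finitely many genera with $2g-23<k$, apart from what
Theorem~\ref{the:vanishing}~\eqref{the:vanishing:sharp} provides.

\end{document}
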